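# Demand Uncertainty Reverses the Ranking of Pay-as-Bid and Pay-as-Clear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electricity auctions pay accepted producers either their own bids (Pay-as-Bid, PB) or the highest accepted bid (Pay-as-Clear, PC). When demand is known in advance, Caragiannis, Jiang and Skoulakis showed that the worst equilibrium of PB never costs more than the worst equilibrium of PC. We show that uncertainty about demand reverses this ranking. Consider a market with plants of size at most $s$, a rising merit order without large gaps, and a smooth demand distribution of spread $w$. Once $w$ exceeds a constant multiple of $s$, every Nash equilibrium of PB costs $\Theta(\sqrt{sw})$ more than the competitive outcome. Every equilibrium of PC, and every outcome of no-regret learning under PC, is within $O(s)$ of it. Hence the *best* equilibrium of PB is strictly more expensive than the *worst* equilibrium of PC. The reversal also holds for normal and uniform demand when plants are small. For plants of equal size, we determine the extra cost of PB asymptotically, including its constant.

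## 1 Introduction

An electricity market operator collects offers from producers and accepts them, cheapest first, until demand is met. It must then decide what to pay. Pay-as-Clear (PC) gives every accepted producer the highest accepted bid, and Pay-as-Bid (PB) gives each her own bid. Most wholesale markets use PC, and proposals to switch to PB tend to return when prices are high [10].

Much of the theory supports such a switch [4, 5, 8]. In particular, Caragiannis, Jiang and Skoulakis [3] allow any number of producers with arbitrary costs and supplies. They prove that the worst Nash equilibrium of PB is never more expensive than that of PC. Their producers know the demand exactly, and the expensive PC equilibria depend on this: one producer is certain to set the price, while the others are certain not to. Real offers are made before load and renewable output are known.

**Question 1.** *Is PB still the cheaper mechanism when producers bid before demand is known?*

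Producers also adapt their offers over time. The conclusion of [3] asks what this implies for prices.

**Question 2.** *Which prices can be guaranteed when all producers use no-regret learning?*

### 1.1 Our Contribution

We add random demand to the model of [3]. Normalize the price cap and the typical demand to $1$. Let $s$ be the size of the largest plant and $w$ the spread of demand. Our benchmark is the *competitive payment*, which consumers would make under PC with truthful bids. We study markets whose merit order has no large gaps and rises near the margin (Definition 1).

Our main result answers Question 1 in the negative: **once demand uncertainty exceeds a constant number of plants, every equilibrium of PB is strictly more expensive than every equilibrium of PC** (Theorem 1). The constant does not depend on the number of producers, so in a large market a very small relative uncertainty suffices. This form of the result holds for smooth densities such as the logistic. Normal demand needs an extra factor $\sqrt{\log(1/s)}$. Other unimodal densities, including the uniform, need $w\gtrsim s^{1/3}$.

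The reason is that **the two mechanisms approach the competitive payment at different rates**. For smooth demand, PC is within $O(s)$ of it (Theorem 2), while PB exceeds it by $\Theta(\sqrt{sw})$ (Theorems 3 and 4). For a fixed demand distribution and $n$ comparable producers, these rates are $1/n$ and $1/\sqrt n$. Theorem 5 gives the exact leading term for PB when plants have equal size.

Our bound for PC holds under arbitrary no-regret learning, which answers Question 2 for PC in these markets. PB admits no such guarantee, since even its Nash equilibria violate it.

### 1.2 Related Work

The auction model with random demand goes back to von der Fehr and Harbord [6]. For two producers, Fabra et al. [4] find that PB is weakly cheaper when demand is known, and that a symmetric duopoly with random demand is paid the same under both mechanisms. Federico and Rahman [5] obtain lower prices under PB with infinitesimal producers and elastic demand. Hästö and Holmberg [8] do so with symmetric supply functions. Kahn et al. [10] argue informally that PB would not lower prices. Rankings in favour of uniform pricing are known in some models with private information [1, 9] or long-run investment [17]. Our result uses neither.

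The closest work to our analysis of PB is by Bulow and Levin [2], who study firms posting wages to attract ranked workers. They show that these firms earn at least their competitive profits. For evenly spaced firms, they find that about $\sqrt{2n}$ firms compete at a given wage. This is the square-root effect behind our result. Their model corresponds to equal supplies and sales that are linear in rank, which lets them construct the equilibrium explicitly. Kojima [11] shows that their profit comparison can fail when firms differ in size. We allow unequal supplies and general demand distributions, and we bound all equilibria without constructing them. Olszewski and Siegel [14] identify the limit of large contests. Here both mechanisms have the same limit, and the ranking is decided by the next term.

That noise makes large uniform-price auctions nearly efficient was shown by Swinkels [16] and, for no-regret outcomes, by Feldman et al. [7]. Like [7], we use the deviation to truthful bidding, but we bound payments and obtain a rate linear in plant size. In Bertrand competition, no-regret learners can sustain high prices [12, 13].

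## 2 Preliminaries

There are $n$ producers, indexed by nondecreasing cost. Producer $i$ can supply up to $s_i>0$ units at marginal cost $c_i\in[0,1)$. Costs and supplies are commonly known. The demand $D$ is a real random variable with density $h$, and $H(y):=\Pr[D>y]$. We write $z_+:=\max\{z,0\}$.

Each producer submits a bid $b_i\in[0,1]$ before $D$ is drawn. The operator buys $D_+$ units in increasing order of bids, breaking ties by index. It buys any shortfall from a reserve with cost and price $1$. Let $x_i$ be the amount bought from $i$. If the reserve is not used, the last producer to sell is *pivotal*.

Let $S(t):=\sum_{c_i\le t}s_i$. The *clearing price* and the *competitive price* at demand $y$ are
$$q(y):=\min\Big\{p\in[0,1]:\sum_{b_j\le p}s_j\ge y\Big\},\qquad \rho(y):=\min\{t\in[0,1]:S(t)\ge y\},$$
where $\min\emptyset:=1$. PB pays $b_ix_i$ to producer $i$, and PC pays $q(D)x_i$.

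The competitive payment is $P^*:=\mathbb E[\rho(D)D_+]$. Let $C^*$ be the minimum expected production cost, including the reserve. For $t<1$ we have $\Pr[\rho(D)>t]=H(S(t))$. So the competitive profit of $i$ is $s_i\int_{c_i}^1H(S(t))\,dt$, and
$$P^*=C^*+\int_0^1S(t)H(S(t))\,dt.\tag{1}$$

**Definition 1 (regular market).** Let $\Lambda\ge2$ and $0<s\le w\le1/2$. A market is *$\Lambda$-regular* if the following hold.

- **(R1)** $s_i\le s$ for all $i$, and $S(1)\le\Lambda$.
- **(R2)** Every open interval of length $\Lambda s$ in $[0,1]$ contains the cost of a producer with supply at least $s/\Lambda$.
- **(R3)** $\rho(1+w)-\rho(1-w)\ge w/\Lambda$.
- **(R4)** $h$ is unimodal, $h\le\Lambda/w$ everywhere, $h\ge1/(\Lambda w)$ on $[1-2w,1+2w]$, and $\mathbb E|D-1|^3\le\Lambda w^3$.

It is *smooth* if, in addition, $\ln h$ is $(\Lambda/w)$-Lipschitz on $\mathbb R$.

The definition allows unequal supplies, tied costs, and a large zero-cost block below the margin.

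**Example 1.** Take $n$ producers with $s_i=s=2/n$ and $c_i=(i-1)/n$. Let $D=1+wZ$ with $s\le w\le 1/2$. If $Z$ is standard normal, logistic, Laplace, or uniform on $[-2,2]$, the market is $\Lambda$-regular for an absolute constant $\Lambda$. It is smooth in the logistic and Laplace cases.

We write $\varepsilon:=s/w$ and $t_0:=\rho(1)$. The symbol $\lesssim$ hides constants that depend only on $\Lambda$. By (R2),
$$\sum_{t<c_i<t'}s_i\ \ge\ \frac{t'-t-\Lambda s}{\Lambda^2}\qquad(0\le t<t'\le1).\tag{2}$$
Together with (R4), this gives
$$|\rho(y')-\rho(y)|\le\Lambda^2|y'-y|+\Lambda s,\qquad \mathbb E|\rho(D)-t_0|^3\lesssim w^3.\tag{3}$$
Finally, we measure how abruptly the density changes at the scale of one plant by
$$\Delta:=\Pr\big[h(D)>2\min\{h(D-s),h(D+s)\}\big].$$

### 2.1 From Mechanisms to Games

The utility $U_i$ of a producer is her payment minus $c_ix_i$, and she maximizes its expectation. Bids range over $[0,1]$ or, as in [3], over a *grid*: a finite subset containing $0$, $1$ and all costs.

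Mixed Nash equilibria (NE) exist on every grid. On $[0,1]$ they exist by [15], since the sum of utilities is upper semicontinuous and slight undercutting secures a payoff. No proof below depends on existence.

The *total regret* of a distribution $\mu$ over bid profiles is
$$R(\mu):=\sum_i\Big(\sup_{b'}\mathbb E_{\mathbf b\sim\mu,D}\big[U_i(b',\mathbf b_{-i})-U_i(\mathbf b)\big]\Big)_+.$$
If $R(\mu)=0$, then $\mu$ is a *coarse correlated equilibrium* (CCE). Every NE is a CCE. We write $P^{\rm PB}$ and $P^{\rm PC}$ for the expected total payments. Both mechanisms buy the same amount, so comparing payments is the same as comparing unit prices.

## 3 Overview of Technical Results

**Theorem 1.** *For every $\Lambda$ there is a $K$ such that the following holds in every $\Lambda$-regular market with $s+\Delta\le\sqrt{sw}/K$. For bids in $[0,1]$, and on every sufficiently fine grid,*
$$\inf_{\sigma\text{ NE of PB}}P^{\rm PB}(\sigma)\ >\ \sup_{\mu\text{ CCE of PC}}P^{\rm PC}(\mu).$$
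*For a suitable $K'=K'(\Lambda)$, the hypothesis holds in each of these cases:*

1. *the market is smooth and $w\ge K's$;*
2. *$D$ is normal with mean $1$ and standard deviation $w$, and $w\ge K's\sqrt{\ln(1/s)}$;*
3. *$w\ge K's^{1/3}$.*

In the terminology of [3], PC strongly dominates PB on this class of markets.

### 3.1 Pay-as-Clear vs Pay-as-Bid

Theorem 1 follows from separate estimates for the two mechanisms.

**Theorem 2.** *In a $\Lambda$-regular market, every distribution $\mu$ over bid profiles satisfies*
$$|P^{\rm PC}(\mu)-P^*|\lesssim s+\Delta+\sqrt{R(\mu)}.$$
*Always $\Delta\le4\Lambda s/w$. If the market is smooth and $w\ge2\Lambda s$, then $\Delta=0$. For the normal demand of Theorem 1 with $w\ge2s$, we have $\Delta\le2e^{-w^2/(8s^2)}$.*

**Theorem 3.** *For every $\Lambda$ there are $a,K>0$ such that, in every $\Lambda$-regular market with $w\ge Ks$, every NE $\sigma$ of PB satisfies*
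$$P^{\rm PB}(\sigma)\ge P^*+a\sqrt{sw}.$$
*This holds for bids in $[0,1]$ and on every grid whose mesh is below a threshold depending on the market.*

*Proof of Theorem 1.* The hypothesis gives $w\ge K^2s$, so Theorem 3 applies when $K$ is large. By Theorem 2, every CCE of PC costs at most $P^*+O(\sqrt{sw}/K)$. This is below $P^*+a\sqrt{sw}$ for large $K$. The three cases follow from the bounds on $\Delta$ in Theorem 2. ∎

The next two results show that Theorem 3 is tight. Both concern bids in $[0,1]$.

**Theorem 4.** *For every $\Lambda$ there is a $K$ such that, in every smooth $\Lambda$-regular market with $w\ge Ks$, every NE $\sigma$ of PB satisfies $P^{\rm PB}(\sigma)-P^*\lesssim\sqrt{sw}$.*

For the exact constant, fix a $C^1$ supply curve $\bar S$ on $[0,1]$ with $\bar S(0)=0$ and $\bar S'>0$. Fix a demand distribution with finite mean whose density is positive and Lipschitz on an open interval containing $[0,\bar S(1)]$. Define
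$$m(t):=\frac{\int_t^1H(\bar S(z))\,dz}{H(\bar S(t))}.$$
This is the expected competitive margin of a producer with cost $t$, given that she sells.

**Theorem 5.** *Split $\bar S$ into $n$ producers with supplies $s=\bar S(1)/n$ and costs $c_i=\bar S^{-1}((i-1)s)$. Every sequence $\sigma^n$ of NE of PB satisfies*
$$\lim_{n\to\infty}\frac{P^{\rm PB}(\sigma^n)-P^*}{\sqrt s}=\frac{2\sqrt2}{3}\int_0^1\bar S(t)\,h(\bar S(t))\sqrt{\bar S'(t)\,m(t)}\;dt.$$

**Remark.** The cost gap between neighbouring plants is about $\gamma(t)=s/\bar S'(t)$. Theorem 5 says that the extra cost of PB is asymptotically
$$\tfrac{2\sqrt2}{3}\,\mathbb E\Big[D\sqrt{\gamma(\rho(D))\,m(\rho(D))}\ ;\ 0<D<\bar S(1)\Big].$$
Per unit of energy, this is about $0.94$ times the geometric mean of the cost gap and the margin.

Sections 4 and 5 explain the ideas. Full proofs are in Appendices A–D.

## 4 Analyzing Pay-as-Clear

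Fix a bid profile and a realized demand. Write $q=q(D)$, $q^-=q(D-s)$ and $\rho=\rho(D)$. Let $U_i'$ be the utility of $i$ if she alone switches to bidding $c_i$.

**Lemma 1.** *Under PC in a $\Lambda$-regular market,*
$$\sum_i(U_i'-U_i)\ \ge\ \frac{(q^--\rho-\Lambda s)_+^2+(\rho-q-\Lambda s)_+^2}{2\Lambda^2}-s\,(q-q^-).$$

If the price is too high, many idle producers would gain by bidding truthfully, and their total gain is quadratic in the pricing error. Only the pivotal producer can lose, and she loses at most $s(q-q^-)$. With known demand, a jump in the bid curve can be placed exactly at $D$, which makes this loss large. With random demand, such a jump is rarely hit. This leads to Theorem 2.

Now suppose that the auction is repeated for $T$ rounds, with demand drawn afresh in each round. Applying Theorem 2 to the time-averaged law of the bid profile gives the following.

**Corollary 1.** *If producer $i$ has expected external regret at most $R_i(T)\ge 0$, then the expected average payment under PC is within $O\big(s+\Delta+(\sum_iR_i(T)/T)^{1/2}\big)$ of $P^*$.*

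## 5 Analyzing Pay-as-Bid

Fix independent mixed strategies $\sigma$. Let $F_i(b):=\Pr[b_i<b]$, and let $a_i$ be the smallest point in the support of $\sigma_i$. Let $Y(b)$ be the random supply offered strictly below $b$, and let $Y_{-i}(b)$ be the same without producer $i$.

If supply $y$ is ahead of her, producer $i$ sells in expectation the fraction $H_i(y):=\frac1{s_i}\int_0^{s_i}H(y+z)\,dz$ of her supply. Define
$$\xi(b):=\mathbb E\,H(Y(b)),\qquad \xi_i(b):=\mathbb E\,H_i(Y_{-i}(b)),\qquad \eta_i(b):=\mathbb E\,H_i(Y(b)).$$
These are the fractions sold at bid $b$, when winning all ties, by an infinitesimal entrant, by producer $i$, and by an entering copy of $i$. All three are nonincreasing and left-continuous. By independence,
$$\xi_i(b)-\eta_i(b)=F_i(b)\,\mathbb E\big[H_i(Y_{-i}(b))-H_i(Y_{-i}(b)+s_i)\big].\tag{4}$$

Let $\pi_i$ be the expected utility of $i$ divided by $s_i$, and let $C(\sigma)\ge C^*$ be the expected production cost. By (1),
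$$P^{\rm PB}(\sigma)-P^*=\sum_is_i\pi_i-\int_0^1S(t)H(S(t))\,dt+\big(C(\sigma)-C^*\big).\tag{5}$$

Here is the informal reason for the square root. At her lowest bid, a producer sells as much as her copy would. At higher bids she has the advantage (4), because she cannot undercut herself. This advantage is worth about $sF_i(b)$ per unit of supply.

In equilibrium the advantage must be offset by the loss from bidding as if her cost were higher. Overstating the cost by $\delta$ loses only about $\delta^2/w$. So her bids spread upward, over a range suited to costs between $c_i$ and $c_i+\Theta(\sqrt{sw})$.

At a typical price, supply of order $\sqrt{sw}$ is therefore withheld. This raises an entrant's chance of selling by about $\sqrt{s/w}$, over a price range of length about $w$. Every low-cost producer then gains about $\sqrt{sw}$ per unit.

The difficulty is that producers of different sizes face different functions $\eta_i$. Appendix B handles this by comparing all of them with a single pessimistic entrant.

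## 6 Conclusion

The advantage of PB in [3] depends on producers knowing the demand. In regular markets with enough uncertainty, PC is cheaper whichever equilibria are played, and its guarantee survives no-regret learning.

Our results assume inelastic demand, commonly known costs, and one marginal cost per producer. The constants in Theorems 1–4 are not optimized, so we do not locate the crossing point in small markets. The lower bound for PB concerns Nash equilibria. Whether specific algorithms such as Hedge pay the same premium remains open.

## A Proof of Theorem 2

*Proof of Lemma 1.* If $D\le0$, all terms vanish, so let $D>0$. A truthful bidder never loses money, so $U_i'\ge0$. We need two stronger bounds.

First, $U_i'\ge s_i(q^--c_i)_+$. Indeed, for $p<q^-$, the supply offered at prices up to $p$ is below $D-s$ before the switch, hence below $D$ after it. So the new price is at least $q^-$, and $i$ sells everything if $c_i<q^-$.

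Second, if $i$ precedes the pivotal producer, then $U_i'\ge s_i(q-c_i)_+$. After the switch, every producer bidding below $q$ is among those who originally preceded the pivotal one, and their total supply is below $D$. The same bound holds for every $i$ if the reserve is used.

We claim that
$$U_i'-U_i\ge(s_i-x_i)(q^--c_i)_++x_i(c_i-q)_+-\mathbb 1\{i\text{ pivotal}\}\,s(q-q^-).$$
For a non-pivotal producer, this follows from the first bound if $x_i=0$ and from the second if $x_i=s_i$. For the pivotal producer, use the first bound together with
$$q-c_i\le(q^--c_i)_++(q-q^-)-(c_i-q)_+.$$

Now sum over $i$. By (2),
$$\sum_i(s_i-x_i)(q^--c_i)_+=\int_0^{q^-}\sum_{c_i\le t}(s_i-x_i)\,dt\ge\int_0^{q^-}(S(t)-D)_+\,dt\ge\frac{(q^--\rho-\Lambda s)_+^2}{2\Lambda^2}.$$
If $q<\rho$, the reserve is not used, and (2) similarly gives
$$\sum_ix_i(c_i-q)_+=\int_q^1\sum_{c_i>t}x_i\,dt\ge\int_q^\rho(D-S(t))\,dt\ge\frac{(\rho-q-\Lambda s)_+^2}{2\Lambda^2}.\qquad∎$$

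*Proof of Theorem 2.* Let $R=R(\mu)$ and $X:=\mathbb E[q-q^-]$. Taking expectations in Lemma 1 gives
$$\|(q^--\rho)_+\|_2+\|(\rho-q)_+\|_2\ \lesssim\ Z:=s+\sqrt R+\sqrt{sX}.\tag{6}$$

We next bound $X$. For a fixed bid profile, set $\varphi(y)=(q(y)-\rho(y))_+$ and $\psi(y)=(\rho(y)-q(y))_+$. Both take values in $[0,1]$. By (3),
$$q-q^-\le\varphi(D)+\psi(D-s)+2\Lambda^2s,\qquad \varphi(D-s)\le(q^--\rho)_++2\Lambda^2s.$$
Demand is independent of the bids, so the definition of $\Delta$ and a change of variable give
$$\mathbb E\varphi(D)\le2\,\mathbb E\varphi(D-s)+\Delta,\qquad \mathbb E\psi(D-s)\le2\,\mathbb E\psi(D)+\Delta.$$
With (6), we get $X\lesssim s+\Delta+\sqrt R+\sqrt{sX}$. Hence both $X$ and $Z$ are $O(s+\Delta+\sqrt R)$.

Now $P^{\rm PC}-P^*=\mathbb E[(q-\rho)D_+]$, and
$$|q-\rho|\le(q^--\rho)_++(\rho-q)_++(q-q^-).$$
We have $\|D\|_2\lesssim1$, and $q=q^-$ whenever $D>\Lambda+s$. Cauchy–Schwarz therefore gives $|P^{\rm PC}-P^*|\lesssim Z+X$, as required.

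It remains to bound $\Delta$. Unimodality gives $\int(h(y)-h(y\pm s))_+\,dy\le s\sup h$. Wherever $h(y)>2h(y\pm s)$, we have $h(y)\le2(h(y)-h(y\pm s))$. Hence $\Delta\le4\Lambda s/w$. In the smooth case, $h(y)/h(y\pm s)\le e^{1/2}<2$. In the normal case, this ratio exceeds $2$ only if $|y-1|>w^2/(2s)$, and the Gaussian tail bound applies. ∎

## B Proof of Theorem 3

We treat continuous bids and fine grids together. Call $(\sigma,\pi)$ an *equilibrium limit* if there are NE $\sigma^k$ of PB, on bid sets whose mesh tends to $0$, such that $\sigma^k\to\sigma$ weakly and $\pi_i^k\to\pi_i$. An NE on $[0,1]$ is an equilibrium limit, via the constant sequence.

**Lemma 2.** *Every equilibrium limit satisfies the following.*

- **(E1)** $\pi_i\ge(b-c_i)\xi_i(b)$ *for all $b\in[c_i,1]$.*
- **(E2)** *If $\xi_i(b)>0$ for some $b>a_i$, then $a_i\ge c_i$ and $\pi_i\le(a_i-c_i)\eta_i(a_i)$.*
- **(E3)** *If $t<1$ and $H(S(t))>0$, then $a_i\ge t$ whenever $c_i>t$.*

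*Proof.* Bidding $c_i$ shows that $\pi_i^k\ge0$. Also, $\xi_i^k(b')\to\xi_i(b')$ at every $b'$ that is not an atom of any $\sigma_j$.

For (E1), take such a $b'\in(c_i,b)$. Bidding just below $b'$ gives $\pi_i\ge(b'-c_i)\xi_i(b')\ge(b'-c_i)\xi_i(b)$ in the limit. Let $b'\uparrow b$.

For (E2), choose best responses $b^k\to a_i$ of producer $i$ in $\sigma^k$, and let $x^k$ be the fraction she sells. Monotonicity and left-continuity give $\liminf x^k\ge\xi_i(b)>0$ and $\limsup x^k\le\xi_i(a_i)$. Moreover $\xi_i(a_i)=\eta_i(a_i)$, because $F_i(a_i)=0$. Now pass to the limit in $0\le\pi_i^k=(b^k-c_i)x^k$.

For (E3), suppose that in $\sigma^k$ some producer with cost above $t$ bids at most $t$ with positive probability. The first such producer in the order of bids is preceded only by producers with cost at most $t$. She therefore sells at a loss whenever $D>S(t)$. So some producer uses, with positive probability, bids that have negative expected utility. This is impossible, and the conclusion passes to the limit. ∎

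### B.1 A pessimistic entrant

Call $\zeta:[0,1]\to[0,1]$ a *proxy* if it is nonincreasing and left-continuous, and for every $i$,
$$\zeta\le\eta_i,\qquad \zeta(b')\,\eta_i(b)\ge\zeta(b)\,\eta_i(b')\quad\text{for all }b'<b.$$
Define
$$V(t):=\max_{b\in[t,1]}(b-t)\zeta(b).$$
The maximum is attained, by upper semicontinuity. Let $\beta(t)$ be a maximizer and $v(t):=\zeta(\beta(t))$. Then $-v(t)$ is a subgradient of the convex function $V$ at $t$. So $v$ is nonincreasing and $V(t)=\int_t^1v$. For $c\le t$, put
$$B(c,t):=V(c)-(\beta(t)-c)v(t)=\int_c^t(v(z)-v(t))\,dz.$$
By (E1), $\pi_i\ge V(c_i)$. Hence
$$\sum_is_i\pi_i\ge\int_0^1S(t)v(t)\,dt.\tag{7}$$

**Lemma 3.** *Let $V(t)>0$ and $\beta=\beta(t)$.*

(a) *If $c_i>t$, then $F_i(\beta)=0$. Hence $Y(\beta)\le S(t)$ almost surely.*

(b) *If $c_i\le t$, then $V(t)\,\big(\xi_i(\beta)-\eta_i(\beta)\big)\le B(c_i,t)$.*

*Proof.* Both claims are trivial if $F_i(\beta)=0$, so let $a_i<\beta$. We have $\xi_i(\beta)\ge\eta_i(\beta)\ge\zeta(\beta)>0$. By (E1) and (E2), $a_i\ge c_i$ and $(\beta-c_i)\xi_i(\beta)\le(a_i-c_i)\eta_i(a_i)$. Multiplying by $\zeta(\beta)/\eta_i(\beta)$ and using the proxy property,
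$$(\beta-c_i)\,\zeta(\beta)\,\frac{\xi_i(\beta)}{\eta_i(\beta)}\le(a_i-c_i)\,\zeta(a_i).\tag{8}$$

Suppose $c_i>t$. By (8), $(\beta-c_i)\zeta(\beta)\le(a_i-c_i)\zeta(a_i)$, which forces $\zeta(a_i)>\zeta(\beta)$. Adding $(c_i-t)\zeta(\beta)<(c_i-t)\zeta(a_i)$ gives $V(t)<(a_i-t)\zeta(a_i)$, a contradiction. This proves (a).

Suppose $c_i\le t$. The right side of (8) is at most $V(c_i)$, so
$$B(c_i,t)\ge(\beta-c_i)\zeta(\beta)\,\frac{\xi_i(\beta)-\eta_i(\beta)}{\eta_i(\beta)}.$$
Part (b) follows because $(\beta-c_i)\zeta(\beta)\ge V(t)$ and $\eta_i(\beta)\le1$. ∎

We now construct a proxy. Let
$$\underline H(y):=1-\int_{-\infty}^y\ \sup_{0\le z\le s}h(x+z)\,dx,\qquad \zeta(b):=\big(\mathbb E\,\underline H(Y(b))\big)_+.$$
The functions $\underline H-H$ and $\underline H-H_i$ are nonpositive and nonincreasing. So $\zeta\le\eta_i$. For $b'<b$ with $\zeta(b)>0$, we also get $\zeta(b')-\zeta(b)\ge\eta_i(b')-\eta_i(b)\ge0$. These two facts give the ratio condition, so $\zeta$ is a proxy.

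Let $t<1$ satisfy $\underline H(S(t))>0$. Choose $t'\in(t,1)$ with $S(t')=S(t)$. By (E3), $Y(t')\le S(t)$, so $\zeta(t')>0$ and $V(t)>0$. Lemma 3(a) now gives
$$v(t)\ge\underline H(S(t))+G(t),\qquad G(t):=\mathbb E\big[H(Y(\beta(t)))-H(S(t))\big]\ge0.\tag{9}$$
In particular, $v(t)\ge\underline H(S(t))_+$ for every $t<1$.

### B.2 The cost of pessimism is small

We show that $E(t):=H(S(t))-\underline H(S(t))_+$ satisfies
$$\int_0^1E(t)\,dt\lesssim w\,\varepsilon^{2/3}.\tag{10}$$

Let $y_0$ be a mode of $h$. By (R4), $|y_0-1|\le\Lambda w$. The integrand defining $\underline H$ is $h$ with a plateau of length $s$ inserted at the mode. Hence $\underline H\ge H-\Lambda\varepsilon$ everywhere, and $\underline H(y)=H(y+s)$ for $y\le y_0-s$. In particular $E\le\Lambda\varepsilon$.

For $t>t_0$, (3) and Markov's inequality give $E(t)\le\Pr[\rho(D)>t]\lesssim w^3/(t-t_0)^3$.

For $t<t_0-Cw$, with $C=C(\Lambda)$ large, (2) gives
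$$S(t)+s\le1-\max\{\Lambda w,\ (t_0-t)/(2\Lambda^2)\}.$$
Thus $E(t)\le\Pr[D\le S(t)+s]\lesssim w^3/(t_0-t)^3$.

Altogether, $E(t)\lesssim\min\{\varepsilon,\ w^3/|t-t_0|^3\}$ for all $t$. Integrating proves (10).

### B.3 Supply is withheld

Set $\delta:=\sqrt{sw/(128\Lambda^5)}$. For $K$ large we have $\Lambda s\le\delta\le w/(4\Lambda)$ and $\varepsilon\le1/(2\Lambda^2)$.

Let $t_1=\rho(1-w)$ and $t_2=\rho(1+w)$. On $[t_1,t_2)$ we have $1-w\le S(t)<1+w$. By (R4), this gives $H(S(t))\ge1/\Lambda$ and $\underline H(S(t))\ge1/(2\Lambda)$ there. By (R3) and (9),
$$V(t)\ge\frac{w}{4\Lambda^2}\qquad\text{for }t\in J:=\Big[t_1+\frac w{4\Lambda},\ t_1+\frac w{2\Lambda}\Big].$$

Call $t\in J$ *good* if $v(t-\delta)-v(t)\le8\Lambda\delta/w$. Since $v$ is monotone with values in $[0,1]$, we have $\int_J(v(t-\delta)-v(t))\,dt\le\delta$. So the good points have measure at least $w/(8\Lambda)$.

**Claim.** *If $t$ is good, then $G(t)\ge\delta/(4\Lambda^3w)$.*

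*Proof.* Write $\beta=\beta(t)$. If $\Pr[Y(\beta)<1-3w/2]\ge1/2$, then (R4) gives $G(t)\ge1/(4\Lambda)$, which is enough. So assume that $Y(\beta)\ge1-3w/2$ with probability at least $1/2$.

By (R2), there are $N=\lfloor\delta/(\Lambda s)\rfloor\ge\delta/(2\Lambda s)$ producers with costs in $(t-\delta,t)$ and supplies at least $s/\Lambda$. Let $i$ be one of them. Whenever $Y(\beta)\ge1-3w/2$, the interval $[Y_{-i}(\beta),Y_{-i}(\beta)+2s_i]$ lies in $[1-2w,1+2w]$. So (4) and (R4) give
$$\xi_i(\beta)-\eta_i(\beta)\ge\frac{F_i(\beta)\,s}{2\Lambda^2w}.$$
Since $t$ is good, $B(c_i,t)\le8\Lambda\delta^2/w$. Lemma 3(b) yields
$$F_i(\beta)\le\frac{8\Lambda\delta^2}{w}\cdot\frac{4\Lambda^2}{w}\cdot\frac{2\Lambda^2w}{s}=\frac12.$$

Let $Q$ be the total supply of those among the $N$ producers who bid at least $\beta$. Then $Q\le Ns\le w$ and $\mathbb EQ\ge Ns/(2\Lambda)\ge\delta/(4\Lambda^2)$. Also $Y(\beta)\le S(t)-Q$. By (R4), $G(t)\ge\mathbb EQ/(\Lambda w)$, which proves the claim. ∎

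On $J$ we have $S\ge1/2$. Combining (7), (9), (10) and the claim,
$$\sum_is_i\pi_i-\int_0^1S(t)H(S(t))\,dt\ \ge\ \frac{\delta}{64\Lambda^4}-O(w\varepsilon^{2/3}).$$
The first term is a positive constant times $w\varepsilon^{1/2}$. So for $K$ large the right side is at least $2a\sqrt{sw}$, for some $a=a(\Lambda)>0$.

By (5), this proves the theorem for bids in $[0,1]$. Suppose it failed on arbitrarily fine grids. By compactness, a subsequence of the offending equilibria would converge to an equilibrium limit. By (5), that limit would make the left side above at most $a\sqrt{sw}$, a contradiction. ∎

## C Proof of Theorem 4

Let $\sigma$ be an NE on $[0,1]$. Until Section C.2 we assume only that $s_i\le s$, that $h>0$ near $[0,S(1)+s]$, and that for some $\kappa\le1$,
$$|H(y')-H(y)|\le\tfrac\kappa2\min\{H(y),1-H(y)\}\quad\text{for }y,y'\in[0,S(1)+s]\text{ with }|y-y'|\le s.\tag{11}$$
In a smooth market, shifting the integrals that define $H$ and $1-H$ changes them by a factor of at most $e^{\Lambda\varepsilon}$. So (11) holds with $\kappa=4\Lambda\varepsilon$ when $\varepsilon$ is small.

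### C.1 Bids are almost sorted by cost

Bidding $1$ shows that $\pi_i>0$. Every point in the support of $\sigma_i$ is a limit of best responses. So (E1) and the upper semicontinuity of $\xi_i$ give
$$b>c_i\quad\text{and}\quad\pi_i=(b-c_i)\xi_i(b)\qquad\text{for all }b\in\operatorname{supp}\sigma_i.\tag{12}$$
No two producers have an atom at the same bid $b$. Otherwise the one who loses the tie would earn strictly less than $(b-c_i)\xi_i(b)$ there.

Let $Y(b+)$ be the supply offered at prices up to and including $b$, and let $\xi(b+):=\mathbb EH(Y(b+))$. Put $e(b):=\kappa\,\xi(b)(1-\xi(b))$. By (11), each of $\xi_i(b)$, $\eta_i(b)$ and $\xi(b+)$ is within $e(b)$ of $\xi(b)$.

Call a pair $(c,b)$ with $0\le c<b\le1$ *nearly optimal* if
$$(b-c)(\xi(b)+e(b))\ge(b'-c)(\xi(b')-e(b'))\qquad\text{for all }b'\in[c,1].$$
By (12) and (E1), $(c_i,b)$ is nearly optimal for every $b\in\operatorname{supp}\sigma_i$. So is $(c,\beta_0(c))$, where $\beta_0(c)$ attains $W(c):=\max_b(b-c)\xi(b)$.

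For $t\in[0,1)$ define, with $(c,b)$ ranging over nearly optimal pairs,
$$u(t):=\sup\{\xi(b):c>t\},\qquad \ell(t):=\inf\{\xi(b+):c\le t\},\qquad \omega(t):=u(t)-\ell(t).$$
Set $u(t)=0$ for $t\ge1$. Both $u$ and $\ell$ are nonincreasing, and $u$ is right-continuous.

Let $b^-$ be the lowest support point of the producers with cost above $t$. Let $b^+$ be the highest support point of those with cost at most $t$. Then $Y(b^-)\le S(t)\le Y(b^++)$, so
$$\ell(t)\le H(S(t))\le u(t).$$
If one group is empty, the corresponding inequality follows from $H(S(1))\le\xi(b+)\le\xi(b)\le H(0)$. The envelope formula also gives $W(t)=\int_t^1\xi(\beta_0(z))\,dz\le\int_t^1u$.

**Lemma 4.** *For $t\in[0,1)$ and $\delta>0$,*
$$u(t+\delta)-\ell(t)\le4\kappa\,(1-\ell(t))\big(u(t)+W(t)/\delta\big).$$

*Proof.* We may assume $t+\delta<1$. Take nearly optimal pairs $(c,b)$ and $(c',b')$ with $c\le t$ and $c'>t+\delta$. If $b'>b$, then $\xi(b')\le\xi(b+)$. So let $b'\le b$, and write $x=\xi(b)\le x'=\xi(b')$, $e=e(b)$ and $e'=e(b')$. Near optimality gives
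$$(b-c)(x+e)\ge(b'-c)(x'-e'),\qquad (b'-c')(x'+e')\ge(b-c')(x-e).$$
Adding these,
$$(c'-c)(x'-x-e-e')\le2e\,(b-c')+2e'(b'-c')\le4\kappa(1-x)W(c').$$
Each of $e$, $e'$ and $x-\xi(b+)$ is at most $\kappa x'(1-x)$. Therefore
$$x'-\xi(b+)\le4\kappa(1-x)\big(x'+W(c')/\delta\big).$$
Now use $x\ge\ell(t)$, $x'\le u(t)$ and $W(c')\le W(t)$, and take the supremum over both pairs. ∎

**Lemma 5.** *We have $\pi_i\le W(c_i)$ and $C(\sigma)-C^*\le\int_0^1\lambda(t)\,\omega(t)\,dt$. Here $\lambda(t)\le S(t)$ is the total supply of the producers with cost at most $t$ whose support reaches $b^-$, and $\lambda(t)=0$ if no cost exceeds $t$.*

*Proof.* By (12), $\pi_i=(a_i-c_i)\eta_i(a_i)\le(a_i-c_i)\xi(a_i)\le W(c_i)$.

The production cost is the integral over $t\in[0,1)$ of the amount bought from sources with cost above $t$. In the cheapest allocation, this amount is $(D-S(t))_+$. The excess over it is the minimum of the amount itself and the idle supply with cost at most $t$.

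The excess is positive only if a producer with cost above $t$ sells while one with cost at most $t$ has idle supply. In that case the idle supply is at most $\lambda(t)$, and $Y(b^-)<D<Y(b^++)$ with $b^-\le b^+$. This event has probability at most $\xi(b^-)-\xi(b^++)\le\omega(t)$. ∎

### C.2 Integrating the estimate

Return to a smooth $\Lambda$-regular market. We have $\pi_i\le\int_{c_i}^1u$ and $u-H(S)\le\omega$. So (5) and Lemma 5 give
$$P^{\rm PB}(\sigma)-P^*\le2\Lambda\int_0^1\omega(t)\,dt.\tag{13}$$

Let $r(t):=w+|t-t_0|$, and define
$$\Omega_+=\int_{t_0}^1r\omega,\qquad \Omega_-=\int_0^{t_0}r\omega,\qquad \Psi_+=\int_{t_0}^1ru,\qquad \Psi_-=\int_0^{t_0}r(1-\ell).$$
Since $u\le H(S)+\omega$ and $1-\ell\le1-H(S)+\omega$, (3) gives $\Psi_\pm\le\Omega_\pm+O(w^2)$.

Let $T\in[0,1]$ be a random variable with $\Pr[T>t]=u(t)$. Then
$$\mathbb E[r(T)^2;\,T>t_0]\le w^2+2\Psi_+,\qquad \mathbb E[r(T)^2;\,T\le t_0]\le w^2+2\Psi_-.$$
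Apply Lemma 4 with $\delta=\sqrt\varepsilon\,r(t)$:
$$r(t)\omega(t)\lesssim r(t)\Pr\big[t<T\le t+\sqrt\varepsilon\,r(t)\big]+\varepsilon\,r(t)(1-\ell(t))u(t)+\sqrt\varepsilon\,(1-\ell(t))W(t).\tag{14}$$
If $t<T\le t+\sqrt\varepsilon\,r(t)$ and $\varepsilon\le1/4$, then $r(t)\le2r(T)$. So for each value of $T$, the integral of $r(t)$ over such $t$ is at most $4\sqrt\varepsilon\,r(T)^2$.

First integrate (14) over $[t_0,1]$. Only values $T>t_0$ contribute, and $\int_{t_0}^1W\le\int_{t_0}^1(t-t_0)u(t)\,dt\le\Psi_+$. Hence
$$\Omega_+\lesssim\sqrt\varepsilon\,(w^2+\Psi_+)\lesssim\sqrt\varepsilon\,(w^2+\Omega_+).$$
For small $\varepsilon$, this gives $\Omega_+\lesssim\sqrt\varepsilon\,w^2$ and $\Psi_+\lesssim w^2$.

It follows that $W(t_0)\le\Psi_+/w\lesssim w$. So $W(t)\le W(t_0)+(t_0-t)\lesssim r(t)$ for $t<t_0$. Integrating (14) over $[0,t_0]$ now gives
$$\Omega_-\lesssim\sqrt\varepsilon\,(w^2+\Psi_++\Psi_-)\lesssim\sqrt\varepsilon\,(w^2+\Omega_-).$$
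Hence $\Omega_-\lesssim\sqrt\varepsilon\,w^2$. Since $r\ge w$, we conclude that $\int_0^1\omega\lesssim\sqrt\varepsilon\,w=\sqrt{sw}$, and (13) completes the proof. ∎

## D Proof of Theorem 5

Here constants depend only on $\bar S$ and the demand distribution. Write $\bar H(t)=H(\bar S(t))$ and $\bar h(t)=h(\bar S(t))$. We have $|S-\bar S|\le s$. Condition (11) holds with $\kappa=O(s)$, so Section C.1 applies.

**Step 1: locating the bids.** Use Lemma 4 with $\delta=\sqrt s$, together with $H(S(1))\le\ell\le H(S)\le u\le H(0)$. This shows that $u(t)$ and $\ell(t)$ both equal $\bar H(t)+O(\sqrt s)$, uniformly in $t\in[0,1)$. Hence every nearly optimal pair $(c,b)$ has
$$\xi(b)=\bar H(c)+O(\sqrt s),\qquad b-c=m(c)+O(\sqrt s).\tag{15}$$
The second estimate uses $(b-c)\xi(b)=W(c)+O(s)$ and $W(c)=\int_c^1\bar H+O(\sqrt s)$.

By (15), a producer with cost at most $t$ whose support reaches $b^-$ has cost $t-O(\sqrt s)$. So $\lambda$ and $\omega$ are both $O(\sqrt s)$, and Lemma 5 gives $C(\sigma)-C^*=O(s)$.

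All the $\eta_i$ now equal one function $\eta$, which is itself a proxy. Define $V,\beta,v,B$ as in Section B.1 with $\zeta=\eta$. By (12), $\pi_i=V(c_i)$. Each pair $(t,\beta(t))$ is nearly optimal, so $v=\bar H+O(\sqrt s)$. By (5),
$$P^{\rm PB}(\sigma)-P^*=\int_0^1S(t)\big(v(t)-H(S(t))\big)\,dt+O(s).\tag{16}$$

Let $y(b):=\mathbb EY(b)$. By independence, $\operatorname{Var}Y(b)=O(s)$. Taylor expansion and (4) give
$$\eta(b)=H(y(b))+O(s),\qquad \xi_i(b)-\eta(b)=F_i(b)\,s\,\big(h(y(b))+O(\sqrt s)\big).\tag{17}$$

**Step 2: the bid distributions.** Fix a compact interval $I\subset(0,1)$. All $o(1)$ terms below are uniform in $t\in I$. Write $\beta=\beta(t)$, and put
$$L:=s\,\bar h(t)m(t),\qquad f_t(x):=\frac{B(t-x\sqrt s,\,t)}{L},\qquad x^*(t):=\sqrt{2m(t)/\bar S'(t)}.$$
By (15), there is a constant $C_0>1+\sup x^*$ such that $F_i(\beta)=1$ whenever $c_i<t-C_0\sqrt s$. By Lemma 3(a), $F_i(\beta)=0$ whenever $c_i>t$. On $[0,C_0]$, the function $f_t$ is nondecreasing and uniformly bounded, because $v=\bar H+O(\sqrt s)$.

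Consider a remaining producer, with $c_i=t-z_i\sqrt s$ and $z_i\in[0,C_0]$. Let $b'$ be either $\beta$ or a point of her support. By (15), (17) and (E1),
$$F_i(b')\,L\,(1+o(1))=(b'-c_i)\big(\xi_i(b')-\eta(b')\big)\le V(c_i)-(b'-c_i)\eta(b').$$
Equality holds on her support, by (12). Taking $b'=\beta$ gives $F_i(\beta)\le f_t(z_i)+o(1)$.

Next let $b\ge\beta$ with $F_i(b)<1$. Take $b'$ to be her smallest support point that is at least $b$. Then $F_i(b')=F_i(b)$, $\eta(b')\le\eta(b)$, and $(b'-t)\eta(b')\le V(t)$. The equality case therefore gives, for every $b\ge\beta$,
$$F_i(b)\ge\min\Big\{1,\ f_t(z_i)+\frac{z_i\sqrt s\,(\eta(\beta)-\eta(b))}{L}\Big\}-o(1).\tag{18}$$
In particular, $F_i(\beta)=\min\{1,f_t(z_i)\}+o(1)$.

The points $z_i$ have spacing $(1+o(1))\sqrt s/\bar S'(t)$, so sums over $i$ are Riemann sums of bounded monotone functions. Using $S(t)-y(\beta)=s\sum_{c_i\le t}(1-F_i(\beta))$ and (17),
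$$\frac{v(t)-H(S(t))}{\sqrt s}=\bar h(t)\bar S'(t)\int_0^{C_0}(1-f_t(x))_+\,dx+o(1).\tag{19}$$

**Step 3: $(1-f_t(x))_+\to0$ for $x>x^*(t)$.** Fix $\theta\in(0,1)$. The jumps of $\eta$ are $O(s)$, and $\eta(1)=H(S(1))+O(s)$. So for large $n$ there is a $b>\beta$ with $\eta(\beta)-\eta(b)=\theta\,\bar h(t)\sqrt s+O(s)$.

By (17), $y(b)-y(\beta)=(\theta+o(1))\sqrt s$. On the other hand, $y(b)-y(\beta)=s\sum_i(F_i(b)-F_i(\beta))$, and every term is nonnegative. By (18),
$$\theta\ge\bar S'(t)\int_0^{C_0}\Big(\min\Big\{1,\,f_t(x)+\frac{\theta x}{m(t)}\Big\}-\min\{1,f_t(x)\}\Big)dx-o(1).$$

Let $x'=x^*(t)+\theta$, and suppose $f_t(x')\le1-\theta x'/m(t)$. Then the integrand equals $\theta x/m(t)$ on $[0,x']$. The right side is then at least $\theta(x'/x^*(t))^2-o(1)$, which is impossible for large $n$. So for large $n$ we have $f_t(x)\ge1-\theta C_0/m(t)$ for all $x\in[x',C_0]$. Letting $\theta\downarrow0$ proves the claim.

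**Step 4: averaging.** Let $g$ be a $C^1$ function with compact support in $(0,1)$. Since $v\to\bar H$ uniformly,
$$\int g(t)B(t-x\sqrt s,t)\,dt=\int_0^{x\sqrt s}\!\!\int\big(g(t+z)-g(t)\big)v(t)\,dt\,dz=\frac{x^2s}{2}\int g\,\bar h\,\bar S'\,dt+o(s).$$
As $f$ is bounded, it follows that $f_t(x)$ converges weak-$*$ in $L^\infty(I\times[0,C_0])$ to $(x/x^*(t))^2$.

Let $\chi$ be any weak-$*$ limit point of $(f-1)_+$. It is nonnegative and nondecreasing in $x$. By Step 3, $\chi=(x/x^*)^2-1$ for $x>x^*$. This tends to $0$ as $x\downarrow x^*$, so monotonicity forces $\chi=0$ for $x<x^*$. Therefore
$$(1-f)_+=1-f+(f-1)_+\ \longrightarrow\ \big(1-(x/x^*)^2\big)_+\qquad\text{weak-}*.$$
The integral of this limit over $x$ is $\frac23x^*(t)$. By (19),
$$\frac1{\sqrt s}\int_IS(t)\big(v(t)-H(S(t))\big)\,dt\ \longrightarrow\ \frac{2\sqrt2}{3}\int_I\bar S\,\bar h\,\sqrt{\bar S'm}\;dt.$$
By Step 1, the integrand in (16) is $O(\sqrt s)$ on all of $[0,1)$. Letting $I$ increase to $(0,1)$ completes the proof. ∎
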